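\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{corol}[equation]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill $\Box$\medskip}

\title{Sharp spectral stability of higher order elliptic operators in the Hausdorff distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:}
We estimate the change of the Dirichlet eigenvalues and of the inverse of a uniformly elliptic operator of any even order when an open set with a continuous boundary is perturbed by $\epsilon$ in the Hausdorff distance. The known estimates involve the modulus of continuity of the boundary and become arbitrarily weak in the presence of cusps. We show that in the plane this modulus plays no role: the change is $O(\epsilon\log(1/\epsilon))$, and the logarithm is necessary. In $\R^N$ a modulus of continuity is needed in only $N-2$ of the $N-1$ variables describing the boundary. This yields the optimal stability exponent in every isotropic or anisotropic H\"older class. It also follows that on any planar open set with a continuous boundary the solutions have the Sobolev regularity $W^{m+t,2}$, $t<1/2$, familiar from Lipschitz domains.

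\section{Introduction}

Let $N\ge2$, $m\in\mathbb{N}$, and let $\Omega\subset\R^N$ be open and bounded. We study the operator
\begin{equation}\label{op}
Hu=(-1)^m\sum_{|\alpha|=|\beta|=m}D^\alpha\bigl(A_{\alpha\beta}D^\beta u\bigr)
\end{equation}
with real, symmetric, Lipschitz continuous and uniformly elliptic coefficients, see (\ref{coef}). The boundary conditions are those of Dirichlet unless we say otherwise. The eigenvalues, counted with multiplicity, are $\lambda_1[\Omega]\le\lambda_2[\Omega]\le\dots$, and the inverse operator is $R_\Omega$.

How much can the eigenvalues change if the boundary moves by $\epsilon$? To be precise, put $\Omega_\epsilon=\{z\in\Omega:\ {\rm dist}(z,\partial\Omega)>\epsilon\}$ and suppose that
\begin{equation}\label{close}
(\Omega_1)_\epsilon\subset\Omega_2\qquad{\rm and}\qquad(\Omega_2)_\epsilon\subset\Omega_1 .
\end{equation}
This means that the complements are at Hausdorff distance at most $\epsilon$. The basic example is $\Omega_2=(\Omega_1)_\epsilon$.

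Burenkov and Lamberti \cite{BL} studied this question in the class $C(\At)$ of open sets which, in the charts of a fixed atlas $\At$, are subgraphs of continuous functions $g_j$. They proved that, for Dirichlet and for Neumann conditions,
\begin{equation}\label{BL}
|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|\le c_n\,\omega(\epsilon),
\end{equation}
where $\omega$ is a common modulus of continuity of the $g_j$. Thus the rate is $\epsilon^\gamma$ for boundaries of class $C^{0,\gamma}$, and (\ref{BL}) gives no rate on $C(\At)$ as a whole. Our purpose is to find out how much of this loss is real.

Our first main result is that for the Dirichlet problem in the plane almost none of it is. If $N=2$, then for {\it all} $\Omega_1,\Omega_2\in C(\At)$ satisfying (\ref{close}) with $\epsilon\le1/2$,
\begin{equation}\label{plane}
\sup_{n}\left|\frac1{\lambda_n[\Omega_1]}-\frac1{\lambda_n[\Omega_2]}\right|
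\le\|R_{\Omega_1}-R_{\Omega_2}\|\le c\,\epsilon\log\frac1\epsilon
\end{equation}
(Theorem \ref{main} and Corollary \ref{eig}). The constant does not depend on the functions $g_j$, which may be nowhere differentiable and have arbitrarily sharp cusps. For no operator with constant coefficients can the last bound be improved, and for the Laplacian the logarithm already appears in the first eigenvalue of a cardioid (Theorem \ref{sharplog}). As a consequence of (\ref{plane}), on every planar open set with a continuous boundary the solutions of $Hu=f\in L^2$ satisfy
\begin{equation}\label{reg}
u\in W^{m+t,2}(\R^2)\ \ {\rm for\ all}\ t<1/2,\qquad \nabla^mu\in L^p\ \ {\rm for\ all}\ p<4
\end{equation}
(Corollary \ref{sob}).

The second main result holds in every dimension: {\it one variable is free}. Suppose that the functions $g_j(z_1,\dots,z_{N-1})$ are merely continuous in $z_1$. If they are Lipschitz continuous in the other variables, then (\ref{plane}) still holds. If they have a modulus of continuity $\omega$ as in (\ref{omega}) in the other variables, then (\ref{BL}) holds. The latter statement comes from a principle valid for {\it arbitrary} bounded open sets: stability under erosion by flat cubes parallel to one hyperplane implies stability, at the same rate $\omega$, under erosion by balls (Theorem \ref{flat}).

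The third main result is that a second variable is not free, and that for Neumann conditions no variable is. Let the $g_j$ be H\"older continuous with exponent $\gamma_i$ in $z_i$, where $\gamma_1\le\dots\le\gamma_{N-1}$, and put $\gamma_N=1$. Then the optimal stability exponent is
$$
\gamma_2\ \ \mbox{for Dirichlet conditions},\qquad \gamma_1\ \ \mbox{for Neumann conditions}
$$
(Corollary \ref{exponents}). Here the estimates hold for all operators (\ref{op}), and the examples proving optimality concern the Laplacian. In particular, for $0<\gamma<1$, the exponent $\gamma$ found in \cite{BL} for the class $C^{0,\gamma}$ is optimal except for the Dirichlet problem in the plane, where the optimal exponent is $1$.

For $m=1$ and Lipschitz boundaries, the rate $\epsilon$ was obtained by Savar\'e and Schimperna \cite{SS}, and the $W^{1+t,2}$ regularity for $t<1/2$ is due to Jerison and Kenig \cite{JK} and Savar\'e \cite{S}. For rougher graphs and $m=1$, Stepin and Tsylin \cite{ST} proved resolvent estimates and the rate $\omega(\epsilon)$ on manifolds, and Tsylin \cite{T} proved $W^{1+t,2}$ regularity for $t<\gamma/2$ in domains of class $C^{0,\gamma}$. Neumann eigenvalues of H\"older domains were treated by Burenkov and Davies \cite{BD}, and Reifenberg flat domains by Lemenant, Milakis and Spinolo \cite{LMS}. Davies \cite{D} derived rates from Hardy's inequality. For the Laplacian in a simply connected planar domain his rate is $\epsilon^{1/2}$; see also Pang \cite{P}, and Barbatis \cite{B} for $m=2$. Sharp estimates of a different kind, via the measure of $\Omega_1\triangle\Omega_2$, are in \cite{BL2}.

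For the Laplacian in the plane, (\ref{plane}) and (\ref{reg}) have counterparts in function theory. The derivative of the conformal map of a half-plane onto the region above a graph has positive real part, and this limits the growth of its integral means to a logarithm. The range $p<4$ is that of Brennan's conjecture \cite{Br}, recently proved in \cite{O}. These tools do not apply to the operators (\ref{op}). For the planar bi-Laplacian, Labourie, Lemenant and Nahon \cite{LLN} found a monotonicity formula. It controls the energy near one point, whereas we need the energy in a whole boundary layer.

Our proofs start from Nirenberg's method of translations, in the form given by Savar\'e \cite{S}. It shows that near the boundary a solution is close to a function of the free variable alone. The equation then forces this function to be close to a spline with at most two knots, however complicated the boundary is. This gives every rate below $1$. To reach (\ref{plane}) we use a Rellich identity, a standard tool in Lipschitz domains (see \cite{PV} for higher order operators). In our situation there is no smooth transversal vector field. We use a field which changes sign at all scales, and prove that each dyadic scale contributes a bounded error.

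Section \ref{s2} fixes the notation. Section \ref{s3} deals with arbitrary open sets, and Section \ref{s4} contains the logarithmic estimate for a model class of sets. In Section \ref{s5} we pass to open sets with continuous boundaries, and Section \ref{s6} is devoted to sharpness.

\section{Preliminaries and notation}\label{s2}

Functions are real-valued, and elements of $W^{m,2}_0(G)$ are extended by zero to $\R^N$. We write $\|\cdot\|_m$ for the Hilbert norm of $W^{m,2}(\R^N)$, $\nabla^ku=(D^\alpha u)_{|\alpha|=k}$, and $\Delta_hu=u(\cdot+h)-u$. The matrix $A=(A_{\alpha\beta})$ is symmetric and satisfies
\begin{equation}\label{coef}
\theta|\xi|^2\le A(z)\xi\cdot\xi\le L|\xi|^2,\qquad |A(z)-A(z')|\le L|z-z'|
\end{equation}
in $\R^N$, with $\theta,L>0$. (Coefficients given only in a neighbourhood of the sets under study can be extended with a cut-off function.) We put
$$
Q(u,v)=\int A\nabla^mu\cdot\nabla^mv\,dz,\qquad Q(u)=Q(u,u).
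$$
A linear change of variables preserves (\ref{coef}), with other constants.

For bounded $\Omega$ and $f\in L^2(\R^N)$, $R_\Omega f$ is the function $u\in W^{m,2}_0(\Omega)$ such that $Q(u,v)=\int fv$ for all $v\in W^{m,2}_0(\Omega)$. The operator $R_\Omega$ is compact and non-negative in $L^2(\R^N)$, and its non-zero eigenvalues are $1/\lambda_n[\Omega]$. The first inequality in (\ref{plane}) therefore follows from the Min-Max Principle. If $\Omega'\subset\Omega$, then $R_{\Omega'}f$ is the $Q$-orthogonal projection of $R_\Omega f$ onto $W^{m,2}_0(\Omega')$, so that
\begin{equation}\label{proj}
\langle(R_\Omega-R_{\Omega'})f,f\rangle=\min_{v\in W^{m,2}_0(\Omega')}Q(R_\Omega f-v).
\end{equation}

We write $z=(x,y)$, where $x=x(z)\in\R$ and $y\in\R^{N-1}$, and $e_1,\dots,e_N$ is the standard basis. Cubes have edges parallel to the axes, and $S(z,r)=\{w:|w-z|_\infty\le r\}$. For an open set $G\ne\R^N$ we put
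$$
K=\R^N\setminus G,\qquad d(z)=\min_{w\in K}|w-z|_\infty,
$$
$$
G^\flat_r=\{(x,y):\ (x,y+h)\in G\ \ {\rm whenever}\ |h|_\infty\le r\}.
$$
If a closed cube $S$ meets $K$, the {\it shadow} of $K$ in $S$ is the smallest interval $[a,b]$ containing $x(w)$ for all $w\in K\cap S$. A function of $x$ {\it vanishes to order} $m$ at a point if its derivatives of orders $0,\dots,m-1$ vanish there.

\begin{defn}
A normalized solution in $G$ is a compactly supported function $u\in W^{m,2}_0(G)$ with $\|u\|_m\le1$ such that
\begin{equation}\label{eq}
Q(u,v)=\sum_{|\nu|<m}\int f_\nu D^\nu v\,dz\qquad\mbox{for all }v\in W^{m,2}_0(G),
\end{equation}
where $\|f_\nu\|_{L^2(\R^N)}\le1$. For such $u$ we put $F=\nabla^mu$ and
$$
E(r)=\int_{\{d\le r\}}|F|^2dz .
$$
We denote by $\delta(r)$ and $\delta^\flat(r)$ the squares of the distances, in the norm $\|\cdot\|_m$, from $u$ to $W^{m,2}_0(\{d>r\})$ and to $W^{m,2}_0(G^\flat_r)$ respectively.
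\end{defn}

The functions $E$, $\delta$, $\delta^\flat$ are non-decreasing and bounded by $1$. Up to the end of Section \ref{s4}, $u$ is a normalized solution, and $c$ denotes positive constants depending only on $N,m,\theta,L$, unless another dependence is indicated.

We use the scaled norms
$$
[v]_{z,r}^2=\sum_{k=0}^mr^{2(k-m)-N}\int_{S(z,r)}|\nabla^kv|^2 .
$$
Suppose that the derivatives of $v$ of order less than $m$ have zero trace on a set $\{t\}\times B'\subset S(z,r)$, where $B'$ is a cube of edge at least $r/2$. Then
\begin{equation}\label{poinc}
[v]_{z,r}^2\le c\,r^{-N}\int_{S(z,r)}|\nabla^mv|^2 .
\end{equation}
Indeed, integration in $x$ bounds $\nabla^kv$ by $\nabla^{k+1}v$ on the part of the cube where $y\in B'$, and the usual Poincar\'e inequality extends the bound to the whole cube.

The next lemma is a variant of the argument of \cite{S}.

\begin{lem}\label{transl}
Let $h\in\R^N$ and $\|v\|_m\le1$. If $v$ and $v(\cdot+h)$ belong to $W^{m,2}_0(G)$, then
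$$
\|\Delta_hF\|_{L^2}^2\le c\,(|h|+\|u-v\|_m^2).
$$
\end{lem}

\pf Put $w=u-v$. By symmetry of $Q$,
$$
Q(\Delta_hu)=Q(u(\cdot+h))-Q(u)-2Q(u,\Delta_hv)-2Q(u,\Delta_hw).
$$
Since $A$ is Lipschitz continuous, the first two terms add up to $O(|h|)$, and $Q(u,\Delta_hw)=Q(\Delta_{-h}u,w)+O(|h|)$. By (\ref{eq}), $|Q(u,\Delta_hv)|\le c\|\Delta_hv\|_{m-1}\le c|h|$. Hence $\|\Delta_hF\|_{L^2}^2\le c|h|+c\|\Delta_hF\|_{L^2}\|w\|_m$. \epf

\section{The case of arbitrary open sets}\label{s3}

In this section nothing is assumed about $G$. Functions of $x$ are also regarded as functions of $z$.

\begin{lem}\label{local}
For every $0<r\le1$ there is a function $\sigma_r\ge0$ with
\begin{equation}\label{sigma}
\int_{\R^N}\sigma_r\,dz\le c\,(r+\delta^\flat(4r))
\end{equation}
which has the following properties. Let $S=S(z_0,r)=I\times B$ meet $K$, and let $[a,b]$ be the shadow of $K$ in $S$.
\begin{itemize}
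\item[(i)] There is $P\in W^{m,2}(I)$ which vanishes to order $m$ at every point of $[a,b]$, is a polynomial of degree less than $2m$ on each component of $I\setminus[a,b]$, and satisfies
$$
\int_S|\nabla^m(u-P)|^2\le c\int_S\sigma_r .
$$
\item[(ii)] If $J\times B'\subset S\cap G$ is an open cube of edge at least $\kappa r$, then there is a polynomial $q$ of degree less than $m$ such that
$$
\int_{J\times B}|P^{(m)}-q|^2\le c_\kappa\int_S\sigma_r .
$$
\end{itemize}
\end{lem}

\pf Let $v$ be the orthogonal projection of $u$ onto $W^{m,2}_0(G^\flat_{4r})$, and put
$$
\sigma_r=|\nabla^m(u-v)|^2+r^{1-N}\int_{|h|_\infty\le2r}|\Delta_{(0,h)}\nabla^mv|^2dh+r^2\Bigl(|F|^2+\sum_\nu|f_\nu|^2\Bigr).
$$
The translates of $v$ which occur here belong to $W^{m,2}_0(G)$, so (\ref{sigma}) follows from Lemma \ref{transl}.

Put $\ms^2=r^{-N}\int_S\sigma_r$. Replacing $u(z)$ by $r^{-m}u(z_0+rz)$, and likewise $v$, we may assume that $S=[-1,1]^N$. In the new variables $|A-A(0)|\le cr$ on $S$, and $f_\nu$ is multiplied by $r^{m-|\nu|}\le r$.

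{\it Step 1.} We approximate $u$ by a function of $x$. Let $Z$ be the projection of $K\cap S$ onto the $x$-axis. The function $v$ is a limit of smooth functions vanishing near $Z\times[-3,3]^{N-1}$. Hence (\ref{poinc}) applies to $\Delta_{(0,h)}v$ for $|h|_\infty\le2$, and
$$
\int_{|h|_\infty\le2}\|\Delta_{(0,h)}v\|^2_{W^{m,2}(S)}\,dh\le c\,\ms^2 .
$$
Fix $\chi\in C^\infty_c({\rm int}\,B)$ with integral $1$, and put $U_\alpha(x)=\int\chi(y)D^\alpha v(x,y)\,dy$ and $U=U_0$. The last inequality gives $\|D^\alpha v-U_\alpha\|_{L^2(S)}\le c\,\ms$ for $|\alpha|\le m$. If $\alpha=me_1$, then $U_\alpha=U^{(m)}$. If $\alpha_i>0$ for some $i\ge2$, then
$$
U_\alpha=-\int\partial_i\chi\,\bigl(D^{\alpha-e_i}v-U_{\alpha-e_i}\bigr)\,dy,
$$
so that $\|U_\alpha\|_{L^2(I)}\le c\,\ms$. Consequently
\begin{equation}\label{uU}
\|\nabla^m(u-U)\|_{L^2(S)}\le c\,\ms .
\end{equation}
Moreover, $U$ vanishes to order $m$ at every point of $Z$.

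{\it Step 2.} We derive an approximate equation for $U$. Let $O\subset I$ be open, and let $B'$ be an open cube of edge at least $\kappa$ with $O\times B'\subset S\cap G$. Take $\chi_1\in C_c^\infty(B')$ with integral $1$ and with derivatives up to order $m$ bounded by $c_\kappa$. For $V\in W^{m,2}_0(O)$, the product $\chi_1(y)V(x)$ may be used in (\ref{eq}). Replace there $A$ by $A(0)$, and then $u$ by $U$. The terms containing derivatives of $\chi_1$ disappear upon integration in $y$. By (\ref{uU}) and the definition of $\sigma_r$ we obtain
\begin{equation}\label{ode}
\left|\int_IA_0U^{(m)}\cdot V^{(m)}dx\right|\le c_\kappa\,\ms\,\|V^{(m)}\|_{L^2(I)},
\end{equation}
where $A_0=A_{me_1,me_1}(0)\ge\theta$.

{\it Step 3.} For an interval $J\subset I$ let $U_J$ be the polynomial of degree less than $2m$ such that $U-U_J$ vanishes to order $m$ at both ends of $J$. Then $\int_JA_0U_J^{(m)}\cdot(U-U_J)^{(m)}dx=0$.

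Put $P=0$ on $[a,b]$ and $P=U_J$ on each component $J$ of $I\setminus[a,b]$. The function $V=U-P$ vanishes to order $m$ on $Z\cup\partial I$. Hence it belongs to $W^{m,2}_0$ of each component of $O=({\rm int}\,I)\setminus Z$, and $V^{(m)}=0$ almost everywhere on $Z$. Thus $V\in W^{m,2}_0(O)$. Since $O\times B\subset G$, (\ref{ode}) gives $\|(U-P)^{(m)}\|_{L^2(I)}\le c\,\ms$. Together with (\ref{uU}) this proves (i). To prove (ii), use (\ref{ode}) with $O=J$ and $V=U-U_J$, and take $q=U_J^{(m)}$. \epf

\begin{lem}\label{cut}
For $0<r\le1$ we have $\delta(r)\le c\,(\delta^\flat(10r)+E(10r))$.
\end{lem}

\pf Let $v$ be the projection of $u$ onto $W^{m,2}_0(G^\flat_{10r})$. Take a smooth function $\eta$ with $\eta=0$ on $\{d\le2r\}$, $\eta=1$ on $\{d>4r\}$ and $|\nabla^k\eta|\le cr^{-k}$. Then $\eta v\in W^{m,2}_0(\{d>r\})$. Tile $\R^N$ by cubes $S(z_i,r)$. If a tile meets $\{d\le4r\}$, then $S(z_i,5r)$ meets $K$ and (\ref{poinc}) applies to $v$ on $S(z_i,5r)$. Summing over these tiles we get
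$$
\|(1-\eta)v\|_m^2\le c\int_{\{d\le10r\}}|\nabla^mv|^2\le c\,(E(10r)+\delta^\flat(10r)),
$$
which proves the lemma. \epf

Consider a function $\omega:\,]0,\infty[\,\to\,]0,\infty[$ such that, for some $\gamma<1$,
\begin{equation}\label{omega}
\omega\ \mbox{is non-decreasing},\qquad t^{-\gamma}\omega(t)\ \mbox{is non-increasing},\qquad\omega(1)=1 .
\end{equation}
Then $\omega(t)\ge t$ for $t\le1$, and $\omega(kt)\le k\omega(t)$ for $k\ge1$.

\begin{lem}\label{sub}
Let $\omega$ satisfy (\ref{omega}). If $\delta^\flat(r)\le M\omega(r)$ for $0<r\le1$, then $E(r)+\delta(r)\le c_{M,\gamma}\,\omega(r)$ for $0<r\le1$.
\end{lem}

\pf Let $0<\tau\le1/2$ and $r\le1$. Tile $\R^N$ by cubes $S(z_i,r/2)$ and consider a tile whose intersection $X$ with $\{d\le\tau r\}$ is not empty. Apply Lemma \ref{local} to $S=S(z_i,r)\subset\{d\le2r\}$. For $z\in X$ we have $a-\tau r\le x\le b+\tau r$. If $x\notin[a,b]$, the component of $I\setminus[a,b]$ containing $x$ has length at least $r/2$. As $P^{(m)}$ is a polynomial on it, $|P^{(m)}(x)|^2\le cr^{-1}\int_I|P^{(m)}|^2$. Hence
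$$
\int_X|P^{(m)}|^2\le c\tau\int_S|P^{(m)}|^2,\qquad{\rm and\ so}\qquad
\int_X|F|^2\le c\tau\int_S|F|^2+c\int_S\sigma_r .
$$
Summation gives $E(\tau r)\le c\tau E(2r)+c_M\omega(r)$, with $c$ independent of $\tau$. Since $\omega(\tau r)\ge(\tau/2)^\gamma\omega(2r)$, we can fix $\tau$ so small that
$$
\frac{E(\tau r)}{\omega(\tau r)}\le\frac12\,\frac{E(2r)}{\omega(2r)}+c_{M,\gamma} .
$$
By iteration $E\le c_{M,\gamma}\,\omega$. The bound for $\delta$ follows from Lemma \ref{cut}. \epf

\begin{thm}\label{flat}
Let $\Omega$ be any bounded open set in $\R^N$ and let $\omega$ satisfy (\ref{omega}). If $\|R_\Omega-R_{\Omega^\flat_\epsilon}\|\le M\omega(\epsilon)$ for $0<\epsilon\le1$, then
$$
\|R_\Omega-R_{\Omega_\epsilon}\|\le c\,\omega(\epsilon)\qquad\mbox{for }0<\epsilon\le1,
$$
where $c$ depends only on $N,m,\theta,L,M,\gamma$ and the diameter of $\Omega$.
\end{thm}

\pf If $\|f\|_{L^2}\le1$, a fixed multiple of $R_\Omega f$ is a normalized solution in $\Omega$. On $W^{m,2}_0(\Omega)$ the norms $Q^{1/2}$ and $\|\cdot\|_m$ are equivalent, and $\{d>\epsilon\}\subset\Omega_\epsilon$. It remains to combine (\ref{proj}) with Lemma \ref{sub}. \epf

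\section{The case of monotone open sets}\label{s4}

We now turn to the borderline case $\omega(t)=t$. Throughout this section $G$ is {\it monotone}, which means that
$$
(x,y)\in G,\quad y'\ge y\ \mbox{componentwise}\qquad\Longrightarrow\qquad(x,y')\in G .
$$
For $N=2$ the region above any continuous graph is monotone. Put $\one=(1,\dots,1)\in\R^{N-1}$. Then
\begin{equation}\label{level}
d(x,y)>r\quad\Longleftrightarrow\quad[x-r,x+r]\times\{y-r\one\}\subset G .
\end{equation}
In particular $d$ is non-decreasing in each component of $y$, and for $z\in G$ we can choose a point
$$
p(z)=(t,\,y-d(z)\one)\in K\qquad{\rm with}\quad|t-x|\le d(z).
$$
Lemma \ref{transl} with $v=u$ gives
\begin{equation}\label{ytr}
\|\Delta_{te_i}F\|_{L^2}^2\le c|t|,\qquad i=2,\dots,N .
\end{equation}
Since $u(x,y-r\one)$ belongs to $W^{m,2}_0(G^\flat_r)$, it follows that
\begin{equation}\label{lin}
\delta^\flat(r)\le cr\quad(r>0),\qquad\int\sigma_r\,dz\le cr\quad(0<r\le1).
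\end{equation}
We introduce the local means
$$
\me(z,R)^2=R^{-N}\int_{S(z,R)}|F|^2,\qquad\ms(z,R)^2=R^{-N}\int_{S(z,R)}\sigma_R ,
$$
with $\sigma_R$ as in the proof of Lemma \ref{local}. Note that $R\,\me(z,R)\le\ms(z,R)$. If $K$ meets $S(z,R/2)$, then by monotonicity $K\cap S(z,R)$ contains a set $\{t\}\times B'$, where $B'$ is a cube of edge $R/2$. In that case (\ref{poinc}) gives
\begin{equation}\label{poincu}
[u]_{z,R}\le c\,\me(z,R).
\end{equation}

\begin{lem}\label{poly}
Let $R\le1$, let $K$ meet $S(z,R/2)$, and let $[a,b]$ be the shadow of $K$ in $S(z,R)=I\times B$. Let $J\times B'\subset S(z,R)\cap G$ be an open cube of edge at least $\kappa R$, and let $t\in[a,b]\cap\overline J$. Then there is a polynomial $\Pi(x)$ of degree less than $2m$, vanishing to order $m$ at $t$, such that
$$
\sum_{k=0}^mR^{2(k-m)-N}\int_{J\times B}|\nabla^k(u-\Pi)|^2\le c_\kappa\,\ms(z,R)^2 .
$$
If $J\cap[a,b]$ has length at least $\kappa R$, one can take $\Pi=0$.
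\end{lem}

\pf Take $P$ and $q$ from Lemma \ref{local}. Inequality (\ref{poinc}) applies to $u-P$, with the same flat set as in (\ref{poincu}). Hence $[u-P]_{z,R}\le c\,\ms(z,R)$. Let $\Pi$ vanish to order $m$ at $t$ and satisfy $\Pi^{(m)}=q$. Then $P-\Pi$ vanishes to order $m$ at $t$, so on $J$ all its derivatives are controlled by $P^{(m)}-q$. This proves the first statement. In the second case $P^{(m)}=0$ on a subinterval of $J$ of length $\kappa R$. Hence $\sup_J|q|\le c_\kappa\ms(z,R)$, and $\Pi$ can be omitted. \epf

We call a point $z\in G$ {\it ambiguous} if the shadow of $K$ in $S(z,2d(z))$ meets $[x-d(z)/4,\,x+d(z)/4]$. At any other point the nearby part of $K$ lies entirely to the left or entirely to the right. Let $\mathcal U$ be the set of ambiguous points. The key fact is that on $\mathcal U$ the energy decays without logarithmic loss.

\begin{lem}\label{amb}
For $0<r\le1$,
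$$
\sum_{k=0}^m\int_{\mathcal U\cap\{r<d\le2r\}}d^{\,2(k-m)}|\nabla^ku|^2dz\le c\,r .
$$
\end{lem}

\pf Put $n(z)=[u]_{z,d(z)/2}$. Let $Y(r)$ be the supremum of $r^{N-1}\sum n(z)^2$ over all finite families of points of $\mathcal U\cap\{r<d\le2r\}$ with mutual distances at least $r/2$. (In this proof distances are taken in the norm $|\cdot|_\infty$.) A maximal $r/2$-separated set gives a covering of $\mathcal U\cap\{r<d\le2r\}$ by the cubes $S(z,d(z)/2)$. So it suffices to show that $Y$ is bounded on $]0,1]$. As $\|u\|_m\le1$, it is bounded on each interval $[r_0,1]$ by a constant $c_{r_0}$.

Let $\Lambda\ge10$, to be fixed later, and assume that $R=10\Lambda r\le1$. Consider a family as above and a point $z$ of it. Write $d=d(z)$, and let $[a,b]$ be the shadow of $K$ in $S(z,R)$. It meets $[x-d/4,x+d/4]$. We call $z$ {\it thick} if $b-a\ge d/8$, and {\it thin} otherwise.

{\it Step 1.} Let $z$ be thick. Apply Lemma \ref{poly} with $J\times B'={\rm int}\,S(z,d)$. The interval $J\cap[a,b]$ has length at least $d/8$. Hence
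\begin{equation}\label{thick}
n(z)\le c_\Lambda\,\ms(z,R).
\end{equation}

{\it Step 2.} Let $z$ be thin. Then
\begin{equation}\label{thin}
[a,b]\subset[x-3d/8,\,x+3d/8].
\end{equation}
Put $z^*=(x,\,y+(\Lambda-1)d\,\one)$. The cube $S(z^*,\Lambda d)$ lies in $S(z,R)$ and contains $p(z)$. Its interior does not meet $K$. Indeed, a point $(t,y')\in K$ of the interior would satisfy $t\in[a,b]$ and $y'>y-d\,\one$. Then $(t,\min\{y,y'\})$, with the minimum taken componentwise, would be a point of $K$ in the interior of $S(z,d)$. Thus $d(z^*)=\Lambda d$. Moreover $z^*$ is ambiguous, because $|x(p(z))-x|\le\Lambda d/4$.

Apply Lemma \ref{poly} with $J\times B'={\rm int}\,S(z^*,\Lambda d)$, $\kappa=1/5$ and $t=a$. The set $J\times B$ contains both $S(z,d/2)$ and $S(z^*,\Lambda d/2)$. Since $\Pi$ is a polynomial vanishing to order $m$ at $a$, and $|a-x|<d/2$,
$$
[\Pi]_{z,d/2}\le c\,\sup_J|\Pi^{(m)}|\le c\,[\Pi]_{z^*,\Lambda d/2}.
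$$
Consequently
\begin{equation}\label{up}
n(z)\le c\,n(z^*)+c_\Lambda\,\ms(z,R),
\end{equation}
where $c$ does not depend on $\Lambda$.

{\it Step 3.} Fix a thin point $z$. We claim that at most $c\Lambda^{N-2}$ thin points $w$ of the family satisfy $|w^*-z^*|_\infty\le\Lambda r$. Such a point lies in $S(z,2\Lambda r)$. Hence $p(w)\in S(z,R)$, and (\ref{thin}) gives $|x(w)-x|\le3r$.

The projection of $S(z,2\Lambda r)$ onto $\R^{N-1}$ is covered by $c\Lambda^{N-2}$ tubes $\{y_0+t\one+h:\ t\in\R,\ |h|_\infty\le r/2\}$. Let $w_1=(x_1,y_1)$ and $w_2=(x_2,y_2)$ be two of our points with $y_1,y_2$ in the same tube. We may assume that $y_2-y_1=t\one+h$ with $t\ge0$ and $|h|_\infty\le r$. Suppose that $t\ge3r$. Then $y_2-d(w_2)\one\ge y_1$, and so the point $(x(p(w_2)),y_1)$ belongs to $K$. It is within distance $8r$ of $w_1$. By (\ref{thin}) for $w_1$, it is even within distance $3d(w_1)/8$ of $w_1$, which is impossible. Hence $t<3r$ and $|w_1-w_2|_\infty\le6r$. So each tube accounts for at most $c$ points, and the claim follows.

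{\it Step 4.} By Step 3 the points $z^*$, counted with multiplicity, can be split into at most $c\Lambda^{N-2}$ families, each of which is admissible in the definition of $Y(\Lambda r)$. By (\ref{lin}), $\sum\ms(z,R)^2\le c_\Lambda r^{1-N}$. Hence (\ref{thick}) and (\ref{up}) give
$$
Y(r)\le c\,\Lambda^{N-2}\Lambda^{1-N}\,Y(\Lambda r)+c_\Lambda .
$$
Fix $\Lambda$ so that $c/\Lambda\le1/2$ and iterate. \epf

\begin{thm}\label{log}
Let $u$ be a normalized solution in a monotone open set. Then
$$
E(r)+\delta(r)\le c\,r\log\frac1r\qquad\mbox{for }0<r\le\frac12 .
$$
\end{thm}

\pf By Lemma \ref{cut} and (\ref{lin}) it suffices to estimate $E$. Let $r\le1/4$, and put $\ell=\log(1/r)$ and $\mathcal E=E(13r)/r$.

{\it Step 1. A Rellich identity.} For a multi-index $\nu\ne0$ let $i(\nu)$ be the largest $i$ with $\nu_i>0$. For a smooth vector field $W$ supported in $G$ put
$$
\T(W)=-\frac12\int W_1\,AF\cdot F+\sum_{|\beta|=m}\ \sum_{0\ne\nu\le\beta}\binom{\beta}{\nu}\int D^{\nu-e_{i(\nu)}}W_{i(\nu)}\ (AF)_\beta\cdot D^{\beta-\nu}\partial_xu .
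$$
By interior regularity $u\in W^{m+1,2}_{loc}(G)$. Hence, for a smooth function $X$ supported in $G$, we may take $v=X\partial_xu$ in (\ref{eq}). Leibniz' rule and one integration by parts give
\begin{equation}\label{rellich}
\T(\nabla X)=\frac12\int X\,(\partial_xA)F\cdot F+\sum_{|\nu|<m}\int f_\nu D^\nu(X\partial_xu).
\end{equation}

{\it Step 2. The choice of $X$.} Take a Whitney partition of unity $\{\psi_i\}$ in $G$, with $\psi_i\ge0$, with supports of bounded overlap contained in cubes $S(z_i,d(z_i)/100)$, and with $|\nabla^k\psi_i|\le cd^{-k}$. Put $\varphi=\sum\varepsilon_i\psi_i$, where $\varepsilon_i=1$ if $x(p(z_i))\le x(z_i)$ and $\varepsilon_i=-1$ otherwise. Then $|\varphi|\le1$, $|\nabla^k\varphi|\le cd^{-k}$, and
\begin{equation}\label{phi}
\varphi(z)\ne1\quad\Longrightarrow\quad x(w)\ge x-d(z)/99\ \ \mbox{for some }w\in K\cap S(z,2d(z)).
\end{equation}
The symmetric statement holds if $\varphi(z)\ne-1$. Thus $|\varphi|=1$ in $G\setminus\mathcal U$, and all derivatives of $\varphi$ of positive order vanish almost everywhere there.

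Let $\zeta\ge0$ be smooth, supported in $S(0,r/10)$, with integral $1$ and $|\nabla^k\zeta|\le cr^{-N-k}$. Put $\zeta_z=\zeta(\cdot-z)$. Let $\Xi$ be the characteristic function of $\{d>r\}$, and let $\eta=\zeta*\Xi$. We take $X=\varphi\eta$. Both $\eta$ and $X$ vanish on $\{d\le r/2\}$, and their derivatives of order $k$ are bounded by $cd^{-k}$.

Split $\{r/2<d\le1\}$ into at most $c\ell$ dyadic layers. By (\ref{poincu}), the integral of $\sum_kd^{\,2(k-m)}|\nabla^ku|^2$ over each layer is at most $c$. Hence the right-hand side of (\ref{rellich}) is $O(\ell)$. By Lemma \ref{amb},
$$
|\T(\eta\nabla\varphi)|\le c+c\sum_{k=0}^m\int_{\mathcal U\cap\{r/2<d\le1\}}d^{\,2(k-m)-1}|\nabla^ku|^2\le c\,\ell .
$$
We conclude that
\begin{equation}\label{flux}
|\T(\varphi\nabla\eta)|\le c\,\ell .
\end{equation}

{\it Step 3. The gradient of $\Xi$.} Let $G_y=\{x:(x,y-r\one)\in G\}$. We call a component $]t,t'[$ of $G_y$ {\it long} if $t'-t>2r$. By (\ref{level}), the section of $\{d>r\}$ at $y$ is the union of the intervals $]t+r,t'-r[$ over the long components. Hence $\partial_x\Xi=\mu_+-\mu_-$. Here $\mu_+$ is obtained by integrating in $y$ the unit masses at the points $(t+r,y)$, and $\mu_-$ by integrating those at the points $(t'-r,y)$; infinite ends are ignored. For $i\ge2$, $\partial_i\Xi=\mu_i$ is a non-negative measure, since $\Xi$ is non-decreasing in the direction $e_i$. Therefore
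\begin{equation}\label{split}
\T(\varphi\nabla\eta)=\int\T(\varphi\zeta_ze_1)\,d(\mu_+-\mu_-)(z)+\sum_{i=2}^N\int\T(\varphi\zeta_ze_i)\,d\mu_i(z).
\end{equation}

The measure $\mu=\mu_++\mu_-+\sum_{i\ge2}\mu_i$ is carried by $\{d=r\}$. The intervals $]t+r,t'-r[$ are at least $2r$ apart, and $\Xi$ jumps at most once on each line parallel to $e_i$, $i\ge2$. Hence $\mu(S(w,4r))\le cr^{N-1}$ for all $w$. Write $\me=\me(z,4r)$ and $\ms=\ms(z,4r)$. Fubini's theorem and (\ref{lin}) give
\begin{equation}\label{means}
\int\me^2d\mu\le c\,\mathcal E,\qquad\int\ms^2d\mu\le c .
\end{equation}

{\it Step 4. The terms with $i\ge2$.} By (\ref{poincu}), $|\T(\varphi\zeta_ze_i)|\le c\,\me^2$. Let $\Theta(w)$ be the mean value of $1-\Xi$ over $S(w,4r)$. Then $0\le\Theta\le1$, and $\Theta=0$ outside $\{d\le5r\}$. Considering each line parallel to $e_i$ separately, we see that
$$
\mu_i(S(w,4r))\le c\,r^{N-1}\bigl(\Theta(w-8re_i)-\Theta(w+8re_i)\bigr).
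$$
By Fubini's theorem, the Cauchy--Schwarz inequality and (\ref{ytr}),
\begin{align*}
\int\me^2d\mu_i&\le\frac cr\int\Theta(w)\bigl(|F(w+8re_i)|^2-|F(w-8re_i)|^2\bigr)\,dw\\
&\le\frac cr\,\|\Delta_{16re_i}F\|_{L^2}\,E(13r)^{1/2}\le c\,\mathcal E^{1/2}.
\end{align*}
Now (\ref{flux}) and (\ref{split}) yield
\begin{equation}\label{flux1}
\int\T(\varphi\zeta_ze_1)\,d(\mu_+-\mu_-)(z)\le c\,(\ell+\mathcal E^{1/2}).
\end{equation}

{\it Step 5. The main term.} Let $z=(t+r,y)$, where $t$ is the left end of a long component of $G_y$. Then $(t,y-r\one)\in K$ and ${\rm int}\,S(z,r)\subset G$. Lemma \ref{poly} with $R=4r$ and $\kappa=1/8$ provides a polynomial $\Pi$ of degree less than $2m$, vanishing to order $m$ at $t$, such that
\begin{equation}\label{Pi}
[u-\Pi]_{z,r}\le c\,\ms,\qquad[\Pi]_{z,r}\le c\,(\me+\ms).
\end{equation}
We claim that $\Pi$ can be chosen so that also
\begin{equation}\label{coerc}
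\frac\theta2\,|\Pi^{(m)}(t)|^2\le\T(\varphi\zeta_ze_1)+c\,\ms(\me+\ms).
\end{equation}

Suppose first that $\varphi\ne1$ at some point of $S(z,r/10)$. By (\ref{phi}), the shadow of $K$ in $S(z,4r)$ contains $[t,t+r/2]$. So we can take $\Pi=0$. Then $|\T(\varphi\zeta_ze_1)|\le c[u]_{z,r}^2\le c\,\ms^2$, and (\ref{coerc}) holds.

Suppose now that $\varphi=1$ on $S(z,r/10)$. In $\T(\zeta_ze_1)$ replace $A$ by $A(z)$ and $u$ by $\Pi$. By (\ref{poincu}), (\ref{Pi}) and $r\,\me\le\ms$, the error is at most $c\,\ms(\me+\ms)$. In the double sum only the terms with $\beta=me_1$ and $\nu=ke_1$ remain. The result is $\int\zeta_z\mathcal H$, where
$$
\mathcal H=-\frac12A_0\Pi^{(m)}\cdot\Pi^{(m)}+\sum_{k=1}^m\binom mk\Bigl(-\frac d{dx}\Bigr)^{k-1}\bigl(A_0\Pi^{(m)}\cdot\Pi^{(m+1-k)}\bigr)
$$
and $A_0=A_{me_1,me_1}(z)$. For $X\in C_c^\infty(\R)$ the computation of Step 1, in one variable, gives
$$
\int X'\mathcal H\,dx=\int A_0\Pi^{(m)}\cdot(X\Pi')^{(m)}dx=0,
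$$
because $\Pi^{(2m)}=0$. So $\mathcal H$ is constant, and we may evaluate it at $t$. There $\Pi$ vanishes to order $m$, and $\sum_{k=1}^m\binom mk(-1)^{k-1}=1$. We get $\mathcal H=\frac12A_0\Pi^{(m)}(t)\cdot\Pi^{(m)}(t)$, which proves (\ref{coerc}).

Let $0<\tau\le1/2$ and $B_y=\{y':|y'-y|_\infty\le r/2\}$. By (\ref{Pi}), on $[t,t+\tau r]$ we have $|\Pi^{(m)}|\le|\Pi^{(m)}(t)|+c\tau(\me+\ms)$. Hence (\ref{Pi}) and (\ref{coerc}) give
\begin{equation}\label{end}
r^{-N}\int_{[t,t+\tau r]\times B_y}|F|^2\le c_1\tau\,\T(\varphi\zeta_ze_1)+c\,(\tau\,\ms\,\me+\tau^3\me^2+\ms^2),
\end{equation}
with a fixed constant $c_1>0$. At a right end $t'$ the same argument applies, with $z=(t'-r,y)$ and with the value $-1$ of $\varphi$ in place of $1$. It gives (\ref{end}) for $[t'-\tau r,t']\times B_y$, with $-\T$ in place of $\T$ and with the same $c_1$.

{\it Step 6. Conclusion.} Let $w=(x,y')$ satisfy $d(w)\le\tau r$. For each $y\in B_{y'}$ we have $y-r\one\le y'-\tau r\one$, and so $x$ is within distance $\tau r$ of $\R\setminus G_y$. There are two possibilities. Either $w$ lies in one of the boxes $[t,t+\tau r]\times B_y$, $[t'-\tau r,t']\times B_y$ attached to the long components of $G_y$, or $x$ belongs to no long component. In the second case $x$ lies in the shadow of $K$ in $S(w,2r)$. Let $\mathcal V$ be the set of all $w$ with this last property.

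Tile $\R^N$ by cubes $S(z_i,r)$, and apply Lemma \ref{local}(i) to $S(z_i,4r)$ whenever the tile meets $\mathcal V$. The function $P^{(m)}$ vanishes almost everywhere on $\mathcal V\cap S(z_i,r)$. Hence $\int_{\mathcal V}|F|^2\le c\int\sigma_{4r}\le cr$.

A point of $\{d\le\tau r\}\setminus\mathcal V$ lies in one of the boxes for every $y$ in a set of measure $r^{N-1}$. We therefore integrate (\ref{end}) with respect to $\mu_+$, and its counterpart with respect to $\mu_-$. By (\ref{means}) and (\ref{flux1}),
$$
\frac{E(\tau r)}r\le c\,\bigl(\tau\ell+\tau\mathcal E^{1/2}+\tau^3\mathcal E+1\bigr),
$$
where $c$ does not depend on $\tau$. Divide by $\tau$, fix $\tau$ small enough and use Young's inequality. This gives
$$
\frac{E(\tau r)}{\tau r}\le\frac12\,\frac{E(13r)}{13r}+c\log\frac1r,\qquad0<r\le\frac14 .
$$
Since $E\le1$, the theorem follows by iteration. \epf

\section{Estimates for open sets with continuous boundaries}\label{s5}

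We recall the setting of \cite{BL}. An atlas $\At$ consists of a number $\rho>0$, integers $1\le s'\le s$, and open cuboids $V_1,\dots,V_s$. Each cuboid has its own orthonormal coordinates, in which $V_j=W_j\times\,]a_j,b_j[$. An open set $\Omega$ belongs to $C(\At)$ if the sets $(V_j)_\rho$ cover $\Omega$ and all meet it, if $V_j\subset\Omega$ for $j>s'$, and if for $j\le s'$
$$
\Omega\cap V_j=\{z\in V_j:\ z_N<g_j(z_1,\dots,z_{N-1})\},
$$
where $g_j:\overline W_j\to[a_j+\rho,\,b_j-\rho]$ is continuous.

\begin{defn}
We denote by $\widetilde C^{\,\omega}_M(\At)$ the family of all $\Omega\in C(\At)$ such that, for $j\le s'$,
$$
|g_j(x,\bar y)-g_j(x,\bar y')|\le M\omega(|\bar y-\bar y'|)
$$
whenever $(x,\bar y)$ and $(x,\bar y')$ are distinct points of $\overline W_j$, with $x\in\R$ and $\bar y,\bar y'\in\R^{N-2}$.
\end{defn}

Only continuity is required with respect to $x$. For $N=2$ the condition is void, and $\widetilde C^{\,\omega}_M(\At)=C(\At)$ for every $\omega$ and $M$.

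\begin{thm}\label{main}
Let $A$ satisfy (\ref{coef}), let $\At$ be an atlas in $\R^N$, and let $M>0$. Assume one of the following:
\begin{itemize}
\item[(i)] $\omega(t)=t$ and $\Phi(\epsilon)=\epsilon\log(1/\epsilon)$;
\item[(ii)] $\omega$ satisfies (\ref{omega}) and $\Phi=\omega$.
\end{itemize}
Then there is $c>0$, depending only on $N,m,\theta,L,\At,M$ and, in case (ii), on $\gamma$, such that
\begin{equation}\label{mainest}
\|R_\Omega-R_{\Omega_\epsilon}\|\le c\,\Phi(\epsilon)
\end{equation}
for all $\Omega\in\widetilde C^{\,\omega}_M(\At)$ and $0<\epsilon\le1/2$. In particular, if $N=2$, then (\ref{mainest}) holds with $\Phi(\epsilon)=\epsilon\log(1/\epsilon)$ for all $\Omega\in C(\At)$.
\end{thm}

\pf We may assume that $\epsilon$ is small, and in particular that $\epsilon<\rho/4$. Let $\|f\|_{L^2}\le1$ and $u=R_\Omega f$, so that $\|u\|_m\le c$. Take $\psi_j\in C_c^\infty((V_j)_{3\rho/4})$ with $\sum\psi_j=1$ on $\bigcup(V_j)_\rho$. By (\ref{proj}), it suffices to find for each $j$ a function $v_j\in W^{m,2}_0(\Omega_\epsilon)$ with $\|\psi_ju-v_j\|_m^2\le c\,\Phi(\epsilon)$. For $j>s'$ we take $v_j=\psi_ju$.

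Let $j\le s'$ and $\psi=\psi_j$, and use the coordinates of $V_j$. Extend $g_j$ to $\R^{N-1}$ by composing it with the nearest point projection onto $\overline W_j$. This preserves the modulus of continuity in $\bar y$. Let $G$ be the subgraph of the extension. For $v\in W^{m,2}_0(G)$ we have $\psi v\in W^{m,2}_0(\Omega)$, and so
$$
Q(\psi u,v)=\int f\psi v+\int A[\nabla^m,\psi]u\cdot\nabla^mv-\int A\nabla^mu\cdot[\nabla^m,\psi]v .
$$
The commutator $[\nabla^m,\psi]$ has order $m-1$. Hence $A[\nabla^m,\psi]u$ is bounded in $W^{1,2}(\R^N)$, and we may integrate by parts once in the middle term. Thus a fixed multiple of $\psi u$ is a normalized solution in $G$.

In case (i), $G$ is mapped into itself by the translations in the cone $\{(0,\bar h,h_N):\ h_N\le-M|\bar h|\}$. Choose a basis of $\{0\}\times\R^{N-1}$ in this cone. In the corresponding coordinates $G$ is monotone, and Theorem \ref{log} applies. The change of variables alters distances and norms by bounded factors.

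In case (ii), let $r\le1$ and $t=r+M\omega(\sqrt N\,r)\le c\,\omega(r)$. Then $(\psi u)(\cdot+te_N)\in W^{m,2}_0(G^\flat_r)$. By Lemma \ref{transl}, with $v$ equal to the solution itself, $\delta^\flat(r)\le c\,\omega(r)$. So Lemma \ref{sub} applies.

In both cases we obtain $v\in W^{m,2}_0(G_\epsilon)$ with $\|\psi u-v\|_m^2\le c\,\Phi(\epsilon)$. We put $v_j=\tilde\psi v$, where $\tilde\psi\in C_c^\infty((V_j)_{\rho/2})$ is a fixed function equal to $1$ on the support of $\psi$. \epf

\begin{corol}\label{eig}
Under the assumptions of Theorem \ref{main}, let $\Omega_1,\Omega_2\in\widetilde C^{\,\omega}_M(\At)$ satisfy (\ref{close}) with $\epsilon\le1/2$. Then $\|R_{\Omega_1}-R_{\Omega_2}\|\le c\,\Phi(\epsilon)$ and, for all $n\in\mathbb{N}$,
$$
|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|\le c\,\lambda_n[\Omega_1]\,\lambda_n[\Omega_2]\,\Phi(\epsilon)\le c_n\Phi(\epsilon),
$$
where $c$ and $c_n$ do not depend on $\Omega_1,\Omega_2,\epsilon$, and $c$ does not depend on $n$. Condition (\ref{close}) holds whenever $\epsilon<\rho/4$ and the Hausdorff distance between $\partial\Omega_1$ and $\partial\Omega_2$ is at most $\epsilon$.
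\end{corol}

\pf By (\ref{proj}), $R_{\Omega_1}-R_{\Omega_2}\le R_{\Omega_1}-R_{(\Omega_1)_\epsilon}\le c\,\Phi(\epsilon)$ in the sense of quadratic forms, and the indices may be interchanged. This proves the estimate for the inverses, and hence the first estimate for the eigenvalues. Every set in $C(\At)$ contains a ball of radius $\rho/2$, so $\lambda_n$ is bounded on $C(\At)$.

To prove the last statement, let $z\in(\Omega_1)_\epsilon\cap(V_j)_\rho$. If $j>s'$, then $z\in\Omega_2$. If $j\le s'$, take a ball in $\Omega_1$ with centre $z$ and radius in $]\epsilon,\rho/4[$, and move it down until its centre has height $a_j+\rho/2$. The ball stays in $\Omega_1$, so the path of the centre misses $\partial\Omega_2$. This path ends in $\Omega_2$. Hence $z\in\Omega_2$. The second inclusion in (\ref{close}) is proved in the same way. \epf

\begin{corol}\label{sob}
Under the assumptions of Theorem \ref{main}, the function $u=R_\Omega f$ satisfies
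$$
\|\Delta_h\nabla^mu\|_{L^2(\R^N)}^2\le c\,\Phi(|h|)\,\|f\|_{L^2}^2,\qquad0<|h|\le1/2 .
$$
In case (i), $u\in W^{m+t,2}(\R^N)$ for all $t<1/2$. If $N=2$, then (\ref{reg}) holds with bounds uniform in $\Omega\in C(\At)$.
\end{corol}

\pf Normalize $u$ and apply Lemma \ref{transl} in $G=\Omega$, with $v$ the projection of $u$ onto $W^{m,2}_0(\Omega_{|h|})$. By (\ref{proj}) and (\ref{mainest}) this gives the first statement. The rest follows from the description of $W^{t,2}$ by differences and from Sobolev's embedding theorem. \epf

\begin{rem}
{\rm The proofs apply without change to vector-valued $u$, provided that $A$ is symmetric and satisfies (\ref{coef}); then $A_0$ is a positive definite matrix. This includes the Lam\'e system. Moreover, only the norm of $f$ in $W^{1-m,2}(\R^N)$ was used, so the estimates for the inverses also hold in the norm of operators from $W^{1-m,2}$ to $W^{m-1,2}$.}
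\end{rem}

\section{Sharpness of the estimates}\label{s6}

Let $\Omega\in C(\At)$. For small $\epsilon$, in a fixed slightly smaller atlas, the set $\Omega_\epsilon$ is described by the functions $\min_{|h|\le\epsilon}\bigl(g_j(\cdot+h)-\sqrt{\epsilon^2-|h|^2}\,\bigr)$. These inherit the moduli of continuity of $g_j$ in each variable. So the pairs $\Omega,\Omega_\epsilon$ may be used to test Corollary \ref{eig}.

\begin{lem}\label{lower}
Let $H=-\Delta$, let $\Omega$ be bounded and connected, and let $u$ be the first normalized eigenfunction. Then there is $c>0$ such that, for all small $\epsilon$,
$$
\lambda_1[\Omega_\epsilon]-\lambda_1[\Omega]\ge c\int_{\Omega\setminus\Omega_\epsilon}|\nabla u|^2 .
$$
\end{lem}

\pf Write a first normalized eigenfunction of $\Omega_\epsilon$ as $tu+w$ with $w\perp u$, and let $\lambda_k=\lambda_k[\Omega]$. The left-hand side equals $Q(w)-\lambda_1\|w\|_{L^2}^2\ge(1-\lambda_1/\lambda_2)Q(w)$. If $t^2\ge1/2$, we use that $\nabla w=-t\nabla u$ almost everywhere outside $\Omega_\epsilon$. If $t^2<1/2$, then $Q(w)\ge\lambda_2/2\ge Q(u)/2$. \epf

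\begin{thm}\label{sharplog}
Let $N=2$.
\begin{itemize}
\item[(i)] There is an atlas $\At$ such that, for every operator (\ref{op}) with constant coefficients, some $c>0$ and all small $\epsilon$,
$$
\sup_{\Omega\in C(\At)}\|R_\Omega-R_{\Omega_\epsilon}\|\ge c\,\epsilon\log(1/\epsilon).
$$
\item[(ii)] If $H=-\Delta$ and $\Omega$ is the cardioid $\{\xi^2:\ \xi\in\mathbb{C},\ |\xi-1|<1\}$, then $\lambda_1[\Omega_\epsilon]-\lambda_1[\Omega]\ge c\,\epsilon\log(1/\epsilon)$ for all small $\epsilon$.
\end{itemize}
\end{thm}

\pf (i) Let $D$ be the unit disc slit along $\{x\ge0,\ y=0\}$. The polynomial $q(\xi)=\sum A_{\alpha\beta}\,\xi^{\alpha_2+\beta_2}$ has degree $2m$ and no real zeros. Let $\Gamma$ consist of two loops, one in each open half-plane, which surround its zeros. In the slit plane put
$$
w(x,y)={\rm Re}\ \frac1{2\pi i}\int_\Gamma\frac{\xi^{m-1}(x+\xi y)^{m-1/2}}{q(\xi)}\,d\xi .
$$
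We take the branch which is positive on the upper side of the slit. It is then negative on the lower side, for all $\xi\in\Gamma$. By Cauchy's theorem $Hw=0$. On either side of the slit, $\partial_y^kw$ is a non-zero multiple of $x^{m-k-1/2}\int_\Gamma\xi^{m-1+k}q(\xi)^{-1}d\xi$. This integral vanishes for $k<m$ and does not vanish for $k=m$. Also, $w$ is homogeneous of degree $m-1/2$.

Let $u$ be the product of $w$ and a cut-off function which is supported in the unit disc and equals $1$ near the origin. Then $u\in W^{m,2}_0(D)$ and $u=R_Df$ with $f\in L^2$. Near the origin $|\nabla^mu|\ge c\,x^{-1/2}$ in some sector $0<y<c'x$. Hence the integral of $|\nabla^mu|^2$ over $X_\epsilon=\,]0,1/2[\,\times\,]0,\epsilon[$ is at least $c\,\epsilon\log(1/\epsilon)$.

For large $k$ the sets $D^k=\{z\in D:\ x<k|y|\}$ belong to one class $C(\At)$: take $]-1/2,3/2[\,\times\,]-1/2,1/2[$ as one chart, with $x$ as the vertical coordinate, and let the other charts stay away from the slit. These sets increase to $D$, so $R_{D^k}f\to u$ in $W^{m,2}$. Since $X_\epsilon$ does not meet $(D^k)_\epsilon$, statement (i) follows from (\ref{proj}) as $k\to\infty$.

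(ii) Let $u>0$ be the first eigenfunction. The function $u(\xi^2)$ is positive and superharmonic in the disc $|\xi-1|<1$, hence not less than $c(1-|\xi-1|)$. By Koebe's theorem, $u(z)\ge c\,|z|^{-1/2}{\rm dist}(z,\partial\Omega)$. Near the origin the complement of $\Omega$ is a cusp tangent to the negative real axis. For $\epsilon<t<t_0$, with $t_0$ small, consider the vertical segment of length $\epsilon$ going up from the point of the upper side of the cusp with $x=-t$. The function $u$ vanishes at its lower end and is at least $c\,\epsilon\,t^{-1/2}$ at its upper end. So the integral of $|\nabla u|^2$ over the segment is at least $c\,\epsilon/t$. Integrate in $t$ and use Lemma \ref{lower}. \epf

Estimate (\ref{BL}) is proved in \cite{BL} even when only one of the two boundaries lies in the $\epsilon$-neighbourhood of the other. Estimate (\ref{plane}) cannot be extended in this way, as one sees by comparing the sets $D^k$ with the whole disc.

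\begin{thm}\label{spike}
Let $N\ge3$, $0<\gamma<1$ and $H=-\Delta$. There is an open set $\Omega$ with a continuous boundary, whose functions $g_j$ are H\"older continuous with exponent $\gamma$ in $z_1,z_2$ and Lipschitz continuous in the other variables, such that the estimate $\lambda_1[\Omega_\epsilon]-\lambda_1[\Omega]=O(\epsilon^{\gamma'})$ fails for every $\gamma'>\gamma$.
\end{thm}

\pf Let first $N=3$, and write $\bar z=(z_1,z_2)$. Let $\Omega$ be bounded and connected, coincide with $\{z_3<|\bar z|^\gamma\}$ near the origin, and be smooth elsewhere. Let $u\ge0$ be the first eigenfunction and $\lambda$ its eigenvalue. Then $u$ is bounded, and $\mu=\Delta u+\lambda u$ is a non-negative measure on $\R^3$ carried by $\partial\Omega$. Let $B_t$ be the ball of radius $t$ about the origin, and $\bar u(t)$ the mean value of $u$ over $\partial B_t$. The capacity of $B_t\setminus\Omega$ is at least $ct/\log(1/t)$. So the origin is regular by Wiener's criterion, and $\bar u(t)\to0$ as $t\to0$.

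Suppose that the estimate holds for some $\gamma'>\gamma$. Put $t=\epsilon^\gamma$. The set $B_t\cap\partial\Omega$ lies within distance $\epsilon$ of the segment $\{\bar z=0,\ 0\le z_3\le t\}$, which is outside $\Omega$. Take a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ in the $\epsilon$-neighbourhood of this segment, supported in its $2\epsilon$-neighbourhood, and with $|\nabla\chi|\le c/\epsilon$. Then $\|\nabla\chi\|_{L^2}^2\le ct$. By Lemma \ref{lower},
$$
\mu(B_t)\le-\int\nabla u\cdot\nabla\chi+\lambda\int u\chi\le c\,(t^{1/2}\epsilon^{\gamma'/2}+t\epsilon^2)\le c\,t^{1+\kappa}
$$
for some $\kappa>0$. Since $4\pi t^2\bar u'(t)=(\Delta u)(B_t)\le\mu(B_t)$ for almost all $t$, we get $\bar u(t)\le c\,t^\kappa$.

On the other hand, near the origin $\Omega$ contains the exterior of any circular cone around the positive $z_3$-axis. The positive homogeneous harmonic function in such an exterior, vanishing on the cone, has a degree $\kappa'>0$ which tends to $0$ with the aperture, because points of the sphere $S^2$ have capacity zero. By the maximum principle $\bar u(t)\ge c\,t^{\kappa'}$ for small $t$. Taking $\kappa'<\kappa$ we reach a contradiction.

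For $N>3$ take the product of this set with $]0,1[^{N-3}$ and separate the variables. Near the points with $z_1=z_2=z_3=0$, choose the vertical direction in the space of the variables $z_3,\dots,z_N$, transversally to all faces. Then $g_j$ is the minimum of affine functions and of one function of the form $c|\bar z|^\gamma$ plus an affine function. Elsewhere the boundary is Lipschitz. \epf

\begin{thm}\label{neu}
Let $N\ge2$ and $0<\gamma\le1$. For a sequence $\epsilon\to0$ there are sets $\Omega_1,\Omega_2$ in a fixed class $C(\At)$ with the following properties. They satisfy (\ref{close}); their functions $g_j$ are H\"older continuous with exponent $\gamma$ in $z_1$ and Lipschitz continuous in the other variables, uniformly in $\epsilon$; and their second eigenvalues of the Neumann Laplacian differ by $(\pi^2/8+o(1))\,\epsilon^\gamma$.
\end{thm}

\pf It suffices to consider $N=2$ and then take the product with $]0,1/2[^{N-2}$. Let $1/(8\epsilon)$ be an integer and $h=\epsilon^\gamma$. For $i=1,2$ put $w_i(x)=\sin^{2i}(\pi x/\epsilon)$ on $[1/8,3/8]$ and $w_i=0$ elsewhere, and let
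$$
\Omega_i=\{0<x<1/2,\ \ 0<y<1+hw_i(x)\}.
$$
These sets have the required regularity. They satisfy (\ref{close}), since $(\Omega_i)_\epsilon$ lies in the rectangle $\Omega_0=\,]0,1/2[\,\times\,]0,1[$.

Let $\lambda$ and $u$ be the second Neumann eigenvalue of $\Omega_i$ and a normalized eigenfunction. By the estimate via the atlas distance in \cite[Section 6]{BL}, $\lambda$ tends to $\pi^2$, which is a simple eigenvalue of $\Omega_0$. Integration along vertical segments gives
$$
\int_{\Omega_i\setminus\Omega_0}u^2=O(h),\qquad\int_{\Omega_i\setminus\Omega_0}u=h\int w_i(x)\,u(x,1)\,dx+O(h^{3/2}).
$$
Hence, with a suitable choice of sign, $u\to2\cos\pi y$ weakly in $W^{1,2}(\Omega_0)$, and $u(\cdot,1)\to-2$ in $L^2$. Testing the equation with $v=\cos(\pi\min\{y,1\})$ we find
$$
(\lambda-\pi^2)\int_{\Omega_i}uv=\pi^2\int_{\Omega_i\setminus\Omega_0}u .
$$
The integral on the left tends to $1/2$. Therefore $\lambda=\pi^2-\pi^2m_ih+o(h)$, where $m_1=1/2$ and $m_2=3/8$ are the mean values of $\sin^2$ and $\sin^4$. \epf

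\begin{corol}\label{exponents}
Let $0<\gamma_1\le\dots\le\gamma_{N-1}\le\gamma_N=1$. For an atlas $\At$ and $M>0$, consider the sets in $C(\At)$ whose functions $g_j$ are H\"older continuous in each variable $z_i$ with exponent $\gamma_i$ and constant $M$. Let $\gamma^*$ be the supremum of all $\gamma$ such that, for all $\At$, $M$, $n$ and all operators (\ref{op}), condition (\ref{close}) implies $|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|\le c_n\epsilon^\gamma$ throughout this class. Then $\gamma^*=\gamma_2$ for Dirichlet conditions and $\gamma^*=\gamma_1$ for Neumann conditions. The same values are obtained if only the Laplacian is considered.
\end{corol}

\pf For Dirichlet conditions, Corollary \ref{eig} with $\omega(t)=t^{\gamma_2}$ gives $\gamma^*\ge\gamma_2$. The opposite inequality follows from Theorem \ref{spike} if $\gamma_2<1$, and from the example of concentric balls if $\gamma_2=1$. For Neumann conditions combine (\ref{BL}) with Theorem \ref{neu}. \epf

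\end{document}
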